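\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[Asymptotically Perfect Domination]{Asymptotically Perfect Domination in Fibonacci Cubes and Other Constrained Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fibonacci cube $\Gamma_n$ is the subgraph of the $n$-cube induced by the $F_{n+2}$ binary words with no two adjacent ones. Its domination number is at least a constant times $F_n/n$, and the general probabilistic upper bound is larger by a factor of order $\log n$. We prove that the domination, total domination and connected domination numbers of $\Gamma_n$ are all asymptotic to $\frac{5+\sqrt5}{4}F_{n+2}/n$, the number of vertices divided by the average degree. More generally, let $X$ be any set of binary words defined by constraints in which each coordinate interacts with boundedly many others. We show that for every fixed radius $R$, the smallest covering code in $X$ has size $(1+o(1))\sum_{x\in X}R!/\deg(x)^R$ as the degrees tend to infinity. This matches the sphere-covering bound, and extends the recent determination of the covering density of the full hypercube to constrained spaces. The main step colors $X$ so that a vertex of degree $d$ sees almost all of about $d$ colors. We reach such a coloring by repeatedly deleting a few colors and moving their vertices to colors that their neighbors lack.
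\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers and $\varphi$ the golden ratio. The Zeckendorf expansion identifies the integers in $[0,F_{n+2})$ with the binary words of length $n$ that have no two adjacent ones. Joining two words when they differ in one position gives the \emph{Fibonacci cube} $\Gamma_n$, which Hsu \cite{Hsu} proposed as an interconnection network. The words that do not both begin and end with a one form the \emph{Lucas cube} $\Lambda_n$. An edge of $\Gamma_n$ removes one Zeckendorf summand, so by Lekkerkerker's theorem \cite{Lek} the average degree is asymptotic to $2n/(\varphi^2+1)$; see also \cite{KM}. A set of vertices therefore cannot dominate $\Gamma_n$ unless its density is of order at least $1/n$. \emph{How small can a dominating set be, and can its neighborhoods cover the graph with almost no overlap?}

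The following notation is used throughout.

\begin{definition}
Let $I$ be a finite set, and regard $X\subseteq\F_2^I$ as an induced subgraph of the hypercube. Write $e_i$ for the unit vectors. For $x\in X$ and $J\subseteq I$ put
\[
A(x)=\{i\in I:x+e_i\in X\},\qquad \deg x=|A(x)|,\qquad \deg_Jx=|A(x)\cap J|.
\]
We call the elements of $A(x)$ the \textbf{directions} at $x$. A set $D\subseteq X$ is a \textbf{covering code of radius $R$} if every vertex is within graph distance $R$ of $D$. Its least possible size is $\gamma_R(X)$. If $X$ is connected, $\gamma_R^c(X)$ is the least size of such a code that induces a connected subgraph.
\end{definition}

Thus $\gamma_1$ and $\gamma_1^c$ are the domination and connected domination numbers. The total domination number, for which every vertex must have a neighbor in $D$, lies between them whenever $\gamma_1^c\ge2$.

Domination in Fibonacci and Lucas cubes was studied by Pike and Zou \cite{PZ} and by Castro, Klav\v zar, Mollard and Rho \cite{CKMR}, and later in \cite{IM,AKRS,Sa}. These papers give exact values in small dimensions, lower bounds of order $F_n/n$, and recursive upper bounds of order $F_n$. Since $\Gamma_n$ has minimum degree at least $n/3$, the standard probabilistic bound \cite[Chapter 1]{AS} gives $\gamma_1(\Gamma_n)=O(F_n\log n/n)$. We know of no published bound of smaller order. There is no perfect code in $\Gamma_n$ for $n\ge4$ \cite{AABFK}.

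Much more is known for the full hypercube. Kabatianskii and Panchenko \cite{KP} proved that $\gamma_1(\F_2^n)\sim2^n/n$, and Griggs \cite{Gr} proved the same for $\gamma_1^c$. The analogue for larger radius was conjectured in \cite[Chapter 12]{CHLL} and has just been established. We refer to Liu \cite[Theorem 1.2]{Liu}, who also lists independent proofs.

\begin{theorem}[Covering Density of the Hypercube \cite{Liu}]\label{thm:cube}
For each fixed $R\ge1$ we have $\gamma_R(\F_2^n)\sim R!\,2^n/n^R$ as $n\to\infty$.
\end{theorem}

These constructions rely on every coordinate being available at every word. When the available moves depend on the word, the known general methods lose a constant factor. For example, for asymmetric covering codes of radius one \cite{CEK}, the recent bound of Gao, Kuang, Pikhurko and Wang \cite{GKPW} is four times the sphere-covering bound. Our first result shows that nothing is lost in Fibonacci and Lucas cubes.

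\begin{theorem}[Domination in Fibonacci and Lucas Cubes]\label{thm:fib}
Fix $R\ge1$, and let $X_n$ be $\Gamma_n$ or $\Lambda_n$. As $n\to\infty$,
\[
\gamma_R(X_n)\ \sim\ \gamma_R^c(X_n)\ \sim\ R!\left(\frac{5+\sqrt5}{4n}\right)^{R}|X_n|.
\]
In particular, the domination, total domination and connected domination numbers of $\Gamma_n$ are asymptotic to $\frac{5+\sqrt5}{4}F_{n+2}/n$.
\end{theorem}

The only features of the Fibonacci constraint that matter are its locality and the concentration of the degrees.

\begin{definition}
A set $X\subseteq\F_2^I$ is \textbf{$\Delta$-local} if it is the solution set of a family of constraints, each depending on a set of coordinates called its scope, such that every coordinate shares a scope with at most $\Delta$ others. It is \textbf{$\Delta$-smooth} if $|A(x)\triangle A(y)|\le\Delta$ for all adjacent $x,y\in X$.
\end{definition}

A $\Delta$-local set is $\Delta$-smooth, because flipping a coordinate can change the availability only of the coordinates that share a scope with it. Put
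\[
\Sigma_r(X)\ =\ \sum_{x\in X}\frac1{(\deg x+1)^r}.
\]

\begin{theorem}[Sphere Covering under Local Constraints]\label{thm:main}
For all integers $R\ge1$, $\Delta\ge0$ and every $\varepsilon>0$ there is a constant $K$ such that every $\Delta$-local set $X$ satisfies
\[
R!\,\Sigma_R(X)-K\Sigma_{R+1}(X)\ \le\ \gamma_R(X)\ \le\ (1+\varepsilon)R!\,\Sigma_R(X)+K\Sigma_{R+1}(X).
\]
If $X$ is connected, the same bounds hold for $\gamma_R^c(X)$.
\end{theorem}

No product structure, symmetry or mixing is assumed. For instance, let $X$ be the family of independent sets of any graph with $n$ vertices and maximum degree at most $\Delta$. Every $x\in X$ lies in a maximal independent set, all of whose elements are directions at $x$, so $\deg x\ge n/(\Delta+1)$. Hence $\gamma_R(X)\sim R!\,\Sigma_R(X)$, uniformly over all such graphs.

For constraints on a line, $\Sigma_R$ can be read from a generating function. Fix $r\ge1$ and a set of forbidden binary words of length at most $r+1$. Let $X_n$ be the set of words of length $n$ with no forbidden factor. Define a matrix $\bT(z)$ indexed by $X_{2r}$ as follows. For each $w\in X_{2r+1}$, the entry in the row of its prefix and the column of its suffix is $z$ if the middle position is a direction at $w$, and is $1$ otherwise. All other entries are $0$.

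\begin{theorem}[Covering Codes with Forbidden Factors]\label{thm:sft}
Suppose that $\bT(1)$ is irreducible and that some entry of $\bT(z)$ is $z$. Let $\Psi(z)$ be the Perron eigenvalue of $\bT(z)$ and put $\alpha=\Psi'(1)/\Psi(1)$. Then $\alpha>0$, the average degree of $X_n$ is asymptotic to $\alpha n$, and for each fixed $R\ge1$
\[
\gamma_R(X_n)\ \sim\ \frac{R!\,|X_n|}{(\alpha n)^R}.
\]
If the $X_n$ are connected, the same holds for $\gamma_R^c(X_n)$.
\end{theorem}

All three results rest on the following coloring theorem.

\begin{theorem}[Almost Rainbow Colorings]\label{thm:color}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $d\ge1/\delta$ be real, let $X\subseteq\F_2^I$ be $\delta d$-smooth, and let $J\subseteq I$. Then there is a random coloring $f$ of $X$, from a fixed set of at most $(1+\eta)d$ colors, such that every $y\in X$ with $|\deg_Jy-d|\le\delta d$ satisfies
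\begin{enumerate}
\item[(a)] $\E\,|\{f(y+e_i):i\in A(y)\cap J\}|\ge(1-\eta)d$;
\item[(b)] $\PP(f(y+e_i)\ne f(y))\le\eta$ for each $i\in A(y)\setminus J$.
\end{enumerate}
\end{theorem}

Colorings need not be proper. Theorem \ref{thm:cube} is needed only to treat radii $R\ge2$; Theorem \ref{thm:color} and all our results for $R=1$ are independent of it.

\subsection{Sketch of Proofs}

Consider $\Gamma_n$ and $R=1$. A Hamming code tells each word which coordinate to flip, but in $\Gamma_n$ a typical coordinate is blocked with probability about $1/\sqrt5$. A random set of the correct density misses a proportion about $1/e$ of the vertices. A much sparser random set, however, has almost no overlaps. We therefore start with a random coloring that uses far more colors than the degree, and reduce the number of colors in small steps while keeping overlaps rare. The use of small steps is in the spirit of R\"odl's nibble \cite{Ro}.

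In one step we delete a proportion $\theta$ of the colors. Each vertex that loses its color should receive one that almost none of its neighbors sees yet. This is a very large number of conditions, and in general no color meets them. We rebuild the coloring so that the conditions nearly coincide in groups. The coordinates are split into $Q$ blocks, and the color of a vertex ignores one block, its \emph{mark}. Colors come in paired classes. A labeling derived from the Preparata code ensures that, after a move from $x$ in block $b$, the vertices of the class paired with that of $x$ that are now adjacent all ignore block $b$. So all moves in one block impose nearly the same condition. There are fewer than $Q$ conditions, and a positive proportion of the class meets all of them. The resulting loss of efficiency is of order $\theta^2+1/Q$, which is small enough to iterate.

Once Theorem \ref{thm:color} is known, a random color class dominates almost everything. To deal with the remaining vertices we set aside a few coordinates that do not interact. They span a subcube, on which Hamming codes can be used. Finally, the dominant eigenvalue of $\bT(z)$ shows that the degrees are concentrated.

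Section \ref{sec:label} constructs the labeling. Theorems \ref{thm:color} and \ref{thm:main} are proved in Sections \ref{sec:color} and \ref{sec:main}, and Theorems \ref{thm:sft} and \ref{thm:fib} in Section \ref{sec:gf}. Section \ref{sec:future} lists some questions. Two auxiliary lemmas and an index of notation are in the appendices.

\section{A Labeling of the Hypercube}\label{sec:label}

Let $Q\ge4$ be a power of $4$. Let $\F$ be the field with $Q/2$ elements, and let $G$ be the additive group $\F\times\F_2$, of order $Q$. For $z\in\F_2^G$ define
\begin{equation}\label{eq:chi}
\chi(z)\ =\ \sum_{(u,j)\in G}z_{(u,j)}u^3+\Big(\sum_{u\in\F}z_{(u,0)}u\Big)^3\ \in\ \F.
\end{equation}
This is the cubic check in the description of the Preparata code by Baker, van Lint and Wilson \cite{BLW}. We need one known property of it, which is verified in Appendix \ref{app:chi}.

\begin{lemma}\label{lem:chi}
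If $a_1,\dots,a_4\in G$ are distinct and have sum $0$, then $\chi(z+e_{a_1}+\dots+e_{a_4})\ne\chi(z)$ for every $z\in\F_2^G$.
\end{lemma}

Write $G^*=G\setminus\{0\}$, and let $V$ be the set of vectors of even weight in $\F_2^{G^*}$. The elements of $\cT=G\times V$ are called \emph{cells}, and $\cT_a=\{a\}\times V$ is the \emph{block} of $a\in G$. The elements of $\cK=\F\times\F_2^{G^*}$ are called \emph{classes}. Note that
\[
|\cT|\ =\ |\cK|\ =\ Q\,2^{Q-2}\ =:\ N.
\]
The \emph{partner} $\bar k$ of a class $k$ is obtained by adding the all-ones vector to its second component. Let $\sigma:\F_2^{\cT}\to G$ be the linear map with $\sigma(e_t)=a$ for $t\in\cT_a$. We call $\sigma(\xi)$ the \emph{mark} of $\xi$.

\begin{proposition}\label{prop:label}
There is a map $\kappa:\F_2^{\cT}\to\cK$ with the following properties.
\begin{enumerate}
\item[(a)] If $t,t'\in\cT_{\sigma(\xi)}$, then $\kappa(\xi+e_t+e_{t'})=\kappa(\xi)$.
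\item[(b)] If $\sigma(\xi)=g\ne0$, then $t\mapsto\kappa(\xi+e_t)$ is a bijection from $\cT$ to $\cK$. If the cell sent to $k$ lies in $\cT_a$, then the cell sent to $\bar k$ lies in $\cT_{a+g}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a linear order on $G$, and let $\iota(b,b')\in\F_2$ be $1$ if $b<b'$ and $0$ otherwise. Given $\xi$, put $b=\sigma(\xi)$ and define $p\in\F_2^G$ by $p_a=\sum_{t\in\cT_a}\xi_t$. Set $\kappa(\xi)=(\chi(p+e_b),\rho)$, where
\[
\rho_h\ =\ \iota(b,b+h)+\sum_{l\notin\{b,b+h\}}\ \sum_{v\in V}v_h\,\xi_{(l,v)}\qquad(h\in G^*).
\]
Flipping two cells of $\cT_b$ changes neither $b$ nor $p$, and $\rho$ does not involve $\cT_b$. This proves (a).

For (b), the word $\xi'=\xi+e_{(a,v)}$ has mark $a+g$. The first component of $\kappa(\xi')$ is $\chi(p+e_a+e_{a+g})$. It depends only on the pair $\{a,a+g\}$, and by Lemma \ref{lem:chi} it determines that pair. The coordinate $\rho_g$ of $\kappa(\xi')$ is $\iota(a+g,a)$ plus a sum over the blocks outside the pair. It therefore does not depend on $v$, and it distinguishes the two members of the pair. For $h\ne g$ the block $a$ does occur in the sum defining $\rho_h$, so $\rho_h$ is $v_h$ plus a quantity independent of $v$. These coordinates determine $v$, as $v$ has even weight. Thus the map is injective, and hence bijective. The classes $k$ and $\bar k$ have the same first component and opposite values of $\rho_g$, so they come from the two members of one pair.
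\end{proof}

Let $\xi$ have mark $a$, and let $b\ne a$. We claim that there is a unique cell $\tau(\xi,b)$ such that
\begin{equation}\label{eq:tau}
\kappa(\xi+e_t+e_{\tau(\xi,b)})\ =\ \overline{\kappa(\xi)}\qquad\text{for all }t\in\cT_b,
\end{equation}
and that $\tau(\xi,b)\in\cT_a$. For a single $t$, this is Proposition \ref{prop:label}(b) applied at $\xi+e_t$, whose mark is $a+b\ne0$. The word on the left of \eqref{eq:tau} has mark $b$, so by part (a) the same cell works for every $t\in\cT_b$.

\section{Proof of Theorem \ref{thm:color} (Almost Rainbow Colorings)}\label{sec:color}

We track the number of colors and the proportion of wasted neighbors separately.

\begin{definition}\label{def:P}
For $0<\lambda<1$ and $\beta\ge0$, let $\bP(\lambda,\beta)$ be the following statement. For every $\eta>0$ there is $\delta>0$ such that, whenever $d\ge1/\delta$, $X\subseteq\F_2^I$ is $\delta d$-smooth and $J\subseteq I$, there is a random coloring $f$ of $X$ from a fixed set of $\lceil d/\lambda\rceil$ colors for which every $y$ with $|\deg_Jy-d|\le\delta d$ satisfies
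\begin{align}
\E\,|\{f(y+e_i):i\in A(y)\cap J\}|\ &\ge\ (1-\beta-\eta)d,\label{eq:see}\\
\PP(f(y+e_i)\ne f(y))\ &\le\ \eta\qquad(i\in A(y)\setminus J).\label{eq:stable}
\end{align}
\end{definition}

\begin{lemma}\label{lem:base}
$\bP(\lambda,\lambda)$ holds for every $0<\lambda<1$.
\end{lemma}

\begin{proof}
Give the elements of $\F_2^J$ independent uniform colors, and let $f(x)$ be the color of the restriction $x|_J$. The probability in \eqref{eq:stable} is $0$. The expected number of pairs of equally colored neighbors of $y$ in directions from $J$ is at most $(1+\delta)^2\lambda d/2$. This gives \eqref{eq:see} for small $\delta$.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\bP(\lambda,\beta)$ holds, that $0<\theta\le1/2$, and that $\lambda<1-\theta$. Then
\[
\bP\Big(\frac{\lambda}{1-\theta},\ \beta+\frac{\theta^2}{1-\lambda}\Big)
\]
holds.
\end{proposition}

\begin{proof}
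Given $\eta>0$, fix a power $Q\ge4$ of $4$ with $1/Q\le\eta/2$, and use the notation of Section \ref{sec:label}. The numbers $\lambda,\theta,Q,N$ are now constants. All asymptotic notation refers to $\delta\to0$ and is uniform in $X,J,d$, the vertex $y$ and the directions. ``With high probability'' means with probability $1-o(1)$.

\medskip
\noindent\textbf{Step 1. The construction.}
Put $d'=d/N$, $M=\lceil d'/\lambda\rceil$ and $\delta'=3N\delta^{1/3}$. Assign each $i\in J$ independently to a uniform cell, which gives a partition $J=\bigcup_{t\in\cT}J_t$. The set $X$ is $\delta'd'$-smooth, and $d'\ge1/\delta'$. Given the partition, we may therefore apply $\bP(\lambda,\beta)$ to each triple $(X,J_t,d')$, with $\delta'$ in place of $\delta$ and some $\eta'=o(1)$ in place of $\eta$. Take the resulting colorings $f_t:X\to\Z_M$ to be independent. Compose each with an independent uniform permutation of $\Z_M$; this preserves \eqref{eq:see} and \eqref{eq:stable}.

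Independently, choose a uniform $\omega\in\F_2^{\cT}$, and a uniform linear order of $\Z_M$ for each element of $\F_2^J$. For $x\in X$, $t\in\cT$ and $b\in G$ define
\begin{gather*}
\xi(x)_t=\omega_t+\sum_{i\in J_t}x_i,\qquad h_b(x)=\sum_{t\notin\cT_b}f_t(x),\\
U_t(x)=\{f_t(x+e_i)-f_t(x):i\in A(x)\cap J_t\}.
\end{gather*}
The mark and class of $x$ are $\sigma(\xi(x))$ and $\kappa(\xi(x))$.

Fix $\Omega\subset\Z_M$ with $|\Omega|=\lceil\theta M\rceil+1$. These are the values to be deleted. If $x$ has mark $a$ and class $k$, put
\begin{equation}\label{eq:list}
L(x)\ =\ (\Z_M\setminus\Omega)\ \setminus\ \bigcup_{b\ne a}\big(h_b(x)+U_{\tau(\xi(x),b)}(x)\big)
\end{equation}
and
\[
f(x)\ =\ \begin{cases}(k,\ h_a(x))&\text{if }h_a(x)\notin\Omega,\\ (\bar k,\ \min L(x))&\text{if }h_a(x)\in\Omega.\end{cases}
\]
The minimum is taken in the order attached to $x|_J$. If $L(x)$ is empty we use a fixed element of $\Z_M\setminus\Omega$ instead. The number of available colors is
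\[
N(M-|\Omega|)\ \le\ N\big((1-\theta)M-1\big)\ \le\ (1-\theta)d/\lambda,
\]
as required.

\medskip
\noindent\textbf{Step 2. Typical behavior at a vertex.}
Fix $y$ with $|\deg_Jy-d|\le\delta d$. By Chebyshev's inequality, with high probability each $\deg_{J_t}y$ is within $d^{2/3}\le\delta^{1/3}d$ of its mean. By smoothness we then have $|\deg_{J_t}x-d'|\le\delta'd'$ for all $t$, whenever $x$ is $y$ or a neighbor of $y$. Condition on such a partition from now on. The guarantees for the $f_t$ then hold at $y$ and at all its neighbors.

Abbreviate $U_t=U_t(y)$ and $h_b=h_b(y)$, and put $\mu_t=1-|U_t|/M$. We have
\begin{equation}\label{eq:sizes}
\E|U_t|\ge(1-\beta-o(1))d',\qquad |U_t|\le(1+o(1))d',\qquad \mu_t\ge1-\lambda-o(1).
\end{equation}

\begin{claim}\label{cl:quiet}
There is $\zeta=o(1)$ such that each $i\in A(y)$ has the following property with probability at least $1-\zeta$: for every $t$ with $i\notin J_t$,
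\[
f_t(y+e_i)=f_t(y)\qquad\text{and}\qquad|U_t(y+e_i)\triangle U_t|\le\zeta M.
\]
\end{claim}

Indeed, the first equality is \eqref{eq:stable} for $f_t$. If $j\in A(y)\cap A(y+e_i)\cap J_t$, then $i\in A(y+e_j)$, so \eqref{eq:stable} at $y+e_j$ gives $f_t(y+e_i+e_j)=f_t(y+e_j)$ with probability at least $1-\eta'$. By Markov's inequality, with high probability this fails for only $o(M)$ values of $j$. As $|A(y)\triangle A(y+e_i)|\le\delta d=o(M)$, the claim follows. Call $i$ \emph{quiet} if it has the property in the claim.

\begin{claim}\label{cl:typical}
With high probability the following three statements hold.
\begin{enumerate}
\item[(i)] All but $o(M)$ directions in $A(y)\cap J$ are quiet.
\item[(ii)] The values $h_b$ $(b\in G)$ are distinct.
\item[(iii)] For every list of at most $2Q$ distinct pairs $(t_j,w_j)\in\cT\times\Z_M$, and for $\Omega'$ equal to $\Omega$ or to its complement,
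\[
\Big|\Omega'\setminus\bigcup_j(w_j+U_{t_j})\Big|\ =\ |\Omega'|\prod_j\mu_{t_j}+o(M).
\]
\end{enumerate}
\end{claim}

Statement (i) follows from Claim \ref{cl:quiet} and Markov's inequality. Because of the random permutations, the $f_t(y)$ are independent and uniform. Hence $h_a-h_b$ is uniform for $a\ne b$, which gives (ii). Finally, $U_t$ is a translate of the image, under the $t$-th random permutation, of a set independent of the permutations. Lemma \ref{lem:random} applies to all translates at once, and gives (iii).

\medskip
\noindent\textbf{Step 3. Proof of \eqref{eq:stable}.}
Let $i\in A(y)\setminus J$ and $y'=y+e_i$. Then $\xi(y')=\xi(y)$, and $y$ and $y'$ use the same order. We may assume that $i$ is quiet and that (ii) and (iii) hold. Then $h_b(y')=h_b$ for all $b$, and $|L(y')\triangle L(y)|=o(M)$. By (ii), (iii) and \eqref{eq:sizes},
\[
|L(y)|\ \ge\ (1-\theta)(1-\lambda)^{Q-1}M-o(M).
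\]
Under a uniform order, two sets $L,L'$ have different minima with probability $|L\triangle L'|/|L\cup L'|$; this is the observation behind min-wise hashing \cite{Br}. Hence $f(y')=f(y)$ with high probability.

\medskip
\noindent\textbf{Step 4. Proof of \eqref{eq:see}.}
Condition on everything except the orders. Assume that (i)--(iii) hold and that $\xi=\xi(y)$ has mark $g\ne0$. Fix a class $k$. By Proposition \ref{prop:label}(b) there are unique cells $t_0,t_1$ with
\[
\kappa(\xi+e_{t_0})=k,\qquad\kappa(\xi+e_{t_1})=\bar k,
\]
and $t_0\in\cT_a$, $t_1\in\cT_b$ with $a+b=g$. Put
\[
Z=h_b+U_{t_0},\qquad W=\Z_M\setminus(\Omega\cup Z).
\]
We count the colors $(k,s)$ seen by $y$, first those with $s\in Z\setminus\Omega$ and then those with $s\in W$.

A neighbor $y+e_i$ with $i\in J_{t_0}$ has class $k$ and mark $b$. If $i$ is quiet, then
\[
h_b(y+e_i)=h_b+f_{t_0}(y+e_i)-f_{t_0}(y).
\]
By (i) these values exhaust all but $o(M)$ elements of $Z$. By (iii), $y$ therefore sees at least
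\begin{equation}\label{eq:old}
(1-\theta)|U_{t_0}|-o(M)
\end{equation}
colors $(k,s)$ with $s\in Z\setminus\Omega$.

A neighbor $c=y+e_i$ with $i\in J_{t_1}$ has class $\bar k$ and mark $a$. If $i$ is quiet and $v=f_{t_1}(c)-f_{t_1}(y)$, then
\begin{equation}\label{eq:shift}
h_b(c)=h_b,\qquad h_l(c)=h_l+v\quad(l\ne b).
\end{equation}
Let $S$ be the set of increments $v$ that arise in this way and satisfy $h_a+v\in\Omega$ and $h_l+v\ne h_b$ for all $l\ne a,b$. By (i) and (iii),
\[
|S|=\theta|U_{t_1}|+o(M).
\]
For each $v\in S$ choose one corresponding neighbor $c_v$. Its color is $(k,s_v)$, where $s_v=\min L(c_v)$.

All the $c_v$ have $\xi(c_v)=\xi+e_{t_1}$. Put $\tau_l=\tau(\xi+e_{t_1},l)$ for $l\ne a$. These cells lie in $\cT_a$, so they differ from $t_1$. Taking $t=t_1$ in \eqref{eq:tau} shows that $\tau_b=t_0$. By \eqref{eq:list}, \eqref{eq:shift} and quietness, $L(c_v)$ differs in $o(M)$ elements from
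\[
L_v\ =\ W\ \setminus\bigcup_{l\ne a,b}(h_l+v+U_{\tau_l}).
\]
Let $\nu=\prod_{l\ne a,b}\mu_{\tau_l}$, which is bounded away from $0$. For $v\in S$ the shifts $h_b$ and $h_l+v$ $(l\ne a,b)$ are distinct. Hence (iii) gives
\[
|W|=(1-\theta)\mu_{t_0}M+o(M),\qquad|L_v|=\nu|W|+o(M).
\]
If $v,v'\in S$ and $v-v'$ is not one of the at most $Q^2$ differences $h_l-h_{l'}$, then the shifts for $v$ and $v'$ taken together are also distinct, and so
\[
|L_v\cap L_{v'}|=\nu^2|W|+o(M).
\]

The $c_v$ have different restrictions to $J$. Thus the $s_v$ are independent, and $s_v$ is uniform on $L(c_v)$. It follows that $\PP(s_v\notin W)=o(1)$, and that for pairs $v,v'$ as above
\[
\PP(s_v=s_{v'})\ =\ \frac{\nu^2|W|+o(M)}{(\nu|W|+o(M))^2}\ =\ \frac{1+o(1)}{|W|}.
\]
The cancellation of $\nu$ is essential, since it makes the main term independent of $Q$. The remaining $O(M)$ pairs each have collision probability $O(1/M)$. Using \eqref{eq:sizes}, $M\ge d'$ and $\theta\le1/2$, the expected number of distinct values $s_v$ in $W$ is at least
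\begin{equation}\label{eq:new}
|S|-\frac{|S|^2}{2|W|}-o(M)\ \ge\ \theta|U_{t_1}|-\frac{\theta^2d'}{1-\lambda}-o(M).
\end{equation}

As $k$ runs through $\cK$, each of $t_0$ and $t_1$ runs once through $\cT$. Adding \eqref{eq:old} and \eqref{eq:new} over all $k$, we find that the conditional expected number of colors seen by $y$ in directions from $J$ is at least
\[
\sum_{t\in\cT}|U_t|-\frac{\theta^2d}{1-\lambda}-o(d).
\]
The mark of $y$ is uniform on $G$, so the assumptions of this step fail with probability at most $1/Q+o(1)$. Moreover $\sum_t|U_t|\le(1+\delta)d$ always. Removing the conditioning and using \eqref{eq:sizes}, we conclude that the left side of \eqref{eq:see} is at least
\[
\Big(1-\beta-\frac{\theta^2}{1-\lambda}-\frac1Q-o(1)\Big)d.
\]
Since $1/Q\le\eta/2$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Let $0<\varepsilon<1/2$. For a large integer $n$ define $\theta$ by $(1-\theta)^n=\varepsilon/(1-\varepsilon)$, so that $\theta\le\log(1/\varepsilon)/n$. Start from $\bP(\varepsilon,\varepsilon)$, given by Lemma \ref{lem:base}, and apply Proposition \ref{prop:step} $n$ times. The first parameter increases to $1-\varepsilon$. The second increases by at most $n\theta^2/\varepsilon$, which is less than $\varepsilon$ for large $n$. Thus $\bP(1-\varepsilon,2\varepsilon)$ holds. Taking $\varepsilon$ small in terms of $\eta$ gives the theorem.
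\end{proof}

\section{Proof of Theorem \ref{thm:main} (Sphere Covering)}\label{sec:main}

\subsection{The Lower Bound}

Implied constants in this subsection depend only on $R$ and $\Delta$. Let $B(c)$ be the ball of radius $R$ about $c\in X$, and put $u=\deg c+1$. Every $x\in B(c)$ has $|A(x)\triangle A(c)|\le R\Delta$. Hence only $O(u^{R-1})$ walks from $c$ have length less than $R$, or have length $R$ and use a direction outside $A(c)$. Every other walk of length $R$ ends at a word differing from $c$ in at most $R$ coordinates, all in $A(c)$. So $|B(c)|\le u^R/R!+O(u^{R-1})$. Since degrees vary by $O(1)$ on $B(c)$, there is a constant $K_0$ such that
\[
|B(c)|\ \le\ b(x)\ :=\ \frac{(\deg x+1)^R}{R!}+K_0(\deg x+1)^{R-1}\qquad(x\in B(c)).
\]
If $D$ is a covering code of radius $R$, then
\[
|D|\ =\ \sum_{c\in D}\sum_{x\in B(c)}\frac1{|B(c)|}\ \ge\ \sum_{x\in X}\frac1{b(x)}\ \ge\ R!\,\Sigma_R(X)-K_0(R!)^2\,\Sigma_{R+1}(X).
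\]

\subsection{Covering Almost All Vertices}

To pass from colorings to codes of radius $R$ we combine block parities with a Vandermonde syndrome, as Liu \cite[Section 3]{Liu} does in the hypercube. Part (b) of Theorem \ref{thm:color} replaces the product structure used there.

\begin{lemma}\label{lem:scale}
Given $R,\Delta$ and $\varepsilon>0$, there are $\delta>0$ and $d_0$ such that the following holds. For every $\Delta$-smooth $Y\subseteq\F_2^I$ and every integer $d\ge d_0$ there is a random $C_d\subseteq Y$ with
\begin{align*}
\PP(x\in C_d)&\le(1+\varepsilon)R!/d^R&&\text{for all }x\in Y,\\
\PP(\operatorname{dist}(y,C_d)>R)&\le2\varepsilon&&\text{whenever }d\le\deg y\le(1+\delta)d.
\end{align*}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:cube}, for large $m$ there is a covering code $\mathcal Z\subseteq\F_2^m$ of radius $R$ with $|\mathcal Z|\le(1+\varepsilon)R!\,2^m/m^R$. For $R=1$ a Hamming code will do. Only $O(2^m/m)$ words are within distance $R-1$ of $\mathcal Z$. We may therefore fix $m$ so that all but $\varepsilon2^m$ words are at distance exactly $R$ from some element of $\mathcal Z$.

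Let $\eta>0$ be small in terms of $m,R,\varepsilon$, and let $2\delta$ be the constant that Theorem \ref{thm:color} gives for $\eta$. Partition $I$ into $J_1,\dots,J_m$ by independent uniform choices. For large $d$, apply that theorem to each $(Y,J_j,d/m)$. Regard the resulting colorings $f_j$ as maps into $\Z_q$, where $q$ is the least integer with $q\ge(1+\eta)d/m$ and $q\equiv1\pmod{m!}$. Define
\[
p(x)=\Big(\sum_{i\in J_j}x_i\Big)_{1\le j\le m}\in\F_2^m,\qquad
s(x)=\Big(\sum_{j=1}^mj^\ell f_j(x)\Big)_{0\le\ell<R}\in\Z_q^R.
\]
Choose independent uniform $\omega\in\F_2^m$ and $s_0\in\Z_q^R$, and put
\[
C_d=\{x\in Y:\ p(x)+\omega\in\mathcal Z,\ s(x)=s_0\}.
\]
Then $\PP(x\in C_d)=|\mathcal Z|2^{-m}q^{-R}\le(1+\varepsilon)R!/d^R$.

Let $d\le\deg y\le(1+\delta)d$. With probability tending to $1$ as $d\to\infty$, every $x$ within distance $R$ of $y$ has $|\deg_{J_j}x-d/m|\le2\delta d/m$ for all $j$. With probability at least $1-\varepsilon$ there are distinct $j_1,\dots,j_R$ with $p(y)+\omega+e_{j_1}+\dots+e_{j_R}\in\mathcal Z$. Condition on a partition and an $\omega$ with these properties.

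Consider tuples $(i_1,\dots,i_R)$ with $i_r\in A(y)\cap J_{j_r}$. Call such a tuple \emph{additive} if the whole subcube through $y$ in these directions lies in $Y$, and its far corner $x=y+\sum_re_{i_r}$ satisfies
\[
f_{j_r}(x)=f_{j_r}(y+e_{i_r})\quad(1\le r\le R),\qquad f_j(x)=f_j(y)\quad(j\notin\{j_1,\dots,j_R\}).
\]
The subcube condition fails for only $O(d^{R-1})$ tuples. To see this, take a missing corner nearest to $y$ and write it as $x'+e_{i_r}$ with $x'$ nearer to $y$. Then $i_r\in A(y)\setminus A(x')$, which leaves at most $R\Delta$ choices for $i_r$ given $x'$. If the subcube condition holds, we apply Theorem \ref{thm:color}(b) along paths in the subcube, and see that the tuple is additive with probability at least $1-mR\eta$.

For each $r$ choose one direction in $A(y)\cap J_{j_r}$ for each value of $f_{j_r}$ on the corresponding neighbors. Let $n_r\le q$ be the number chosen. By Theorem \ref{thm:color}(a), $\E(1-n_r/q)\le3\eta$ for large $d$, and hence $\E\prod_rn_r\ge(1-3R\eta)q^R$. For an additive tuple,
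\[
s(x)-s(y)\ =\ \Big(\sum_{r=1}^Rj_r^{\,\ell}\big(f_{j_r}(y+e_{i_r})-f_{j_r}(y)\big)\Big)_{0\le\ell<R}.
\]
The determinant of $(j_r^{\,\ell})$ is a product of nonzero integers of absolute value less than $m$, so it is a unit modulo $q$. Distinct additive tuples of chosen directions therefore give distinct values $s(x)$, and all of them have $p(x)+\omega\in\mathcal Z$. So $s_0$ is one of these values with probability $1-O_{m,R}(\eta)-O(1/d)$. The lemma follows for small $\eta$ and large $d$.
\end{proof}

We next remove the restriction to a single range of degrees.

\begin{proposition}\label{prop:almost}
Given $R,\Delta$ and $\varepsilon>0$, there is $d_1$ such that every $\Delta$-smooth $Y$ has a random subset $C$ with
\[
\PP(y\in C)\le\frac{(1+\varepsilon)R!}{(\deg y)^R},\qquad\PP(\operatorname{dist}(y,C)>R)\le\varepsilon
\]
for all $y\in Y$ with $\deg y\ge d_1$.
\end{proposition}

\begin{proof}
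Apply Lemma \ref{lem:scale} with $\varepsilon/3$, and decrease $\delta$ so that $(1+\varepsilon/3)(1+\delta)^R\le1+\varepsilon$. Put $C_d=\emptyset$ for $d<d_0$. Let $u$ be uniform on $[0,1)$ and independent of the $C_d$. For $x$ with $\deg x\ge1$, take the largest number $(1+\delta)^{n+u}$ $(n\in\Z)$ not exceeding $\deg x$, and let $d(x)$ be its ceiling. Then $d(x)\le\deg x\le(1+\delta)d(x)$. Let $C$ consist of those $x$ that lie in $C_{d(x)}$.

The first bound is immediate. Degrees within distance $R$ of $y$ differ from $\deg y$ by at most $R\Delta$. So $d(\cdot)$ is constant on this ball with probability $1-O(1/\deg y)$, which gives the second bound for large $d_1$.
\end{proof}

\subsection{Covering the Remaining Vertices}

We repair the code on a reserved set of coordinates. This adapts the patching construction of Cooper, Ellis and Kahng \cite{CEK}; see also \cite{KSV}. The use of spare coordinates to make connectivity cheap is due to Griggs \cite{Gr}.

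\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $H$ be the graph on $I$ in which two coordinates are adjacent if they share a scope. Fix $0<\psi<1/(4\Delta+4)$, and select each coordinate independently with probability $\psi$. Let $I_1$ be the set of selected coordinates with no selected neighbor in $H$. Let $I_2$ be the set of their neighbors, and put $I_0=I\setminus(I_1\cup I_2)$.

A scope that meets $I_1$ contains exactly one coordinate of $I_1$ and none of $I_0$. Hence each nonempty slice $\{x\in X:x|_{I_2}=w\}$ is a product $Y_w\times\cQ_w$, where $Y_w\subseteq\F_2^{I_0}$ is $\Delta$-local and $\cQ_w$ is a subcube of $\F_2^{I_1}$. For $x$ in the slice, the degree of $x|_{I_0}$ in $Y_w$ is $\deg_{I_0}x$, and the dimension of $\cQ_w$ is $m(x):=\deg_{I_1}x$.

A cube of dimension $m$ has a covering code of radius $1$ and density at most $2/(m+1)$, namely the longest Hamming code that fits, extended by free coordinates. Splitting the coordinates into $R$ nearly equal parts gives a code of radius $R$ and density at most $(2R)^R/(m+1)^R$. Let $C'_w$ be a uniform random translate of such a code in $\cQ_w$. Independently, let $C_w\subseteq Y_w$ be given by Proposition \ref{prop:almost} with a parameter $\varepsilon_1$, and let $Y'_w$ be the set of vertices of $Y_w$ at distance greater than $R$ from $C_w$. Then
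\[
D\ =\ \bigcup_w\big((C_w\times\cQ_w)\cup(Y'_w\times C'_w)\big)
\]
is a covering code of radius $R$ in $X$.

Give $x$ the cost $1+2R\,2^{-m(x)}$ if it lies in some $C_w\times\cQ_w$, the cost $1+2R$ if it lies in some $Y'_w\times C'_w$, and the cost $0$ otherwise. Since each $\cQ_w$ is connected, the total cost is at least $|D|$ plus $2R$ times the number of components of $D$. In particular it is at least $\gamma_R(X)$.

If $X$ is connected, the total cost is also at least $\gamma_R^c(X)$. Indeed, suppose that a covering code has several components, and assign every vertex to a nearest one. Some edge joins vertices assigned to different components, so these two components can be merged by adding at most $2R$ vertices. Repeat until one component remains.

It remains to bound the expected cost of a vertex $x$. Put $u=\deg x$. We have $\E\,m(x)\ge\psi(1-\psi)^\Delta u\ge\psi u/2$ and $\E\deg_{I_0}x\ge(1-(\Delta+1)\psi)u$. Each of these two variables depends on at most $(\Delta+1)^2u$ selections, and changes by at most $(\Delta+1)^2$ when one selection changes. By the bounded differences inequality \cite{McD}, outside an event of probability exponentially small in $u$,
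\[
m(x)\ge\psi u/4,\qquad\deg_{I_0}x\ge(1-2(\Delta+1)\psi)u.
\]
Hence, as $u\to\infty$, the expected cost of $x$ is at most
\[
\left(\frac{(1+\varepsilon_1)R!}{(1-2(\Delta+1)\psi)^R}+(1+2R)\,\varepsilon_1\Big(\frac{8R}{\psi}\Big)^R+o(1)\right)\frac1{u^R}.
\]
Choose first $\psi$ and then $\varepsilon_1$ small. This is then at most $(1+\varepsilon)R!/(u+1)^R$ for all $u\ge u_0$, where the integer $u_0$ depends only on $R,\Delta,\varepsilon$. For $u<u_0$ the cost is at most $1+2R\le K/(u+1)^{R+1}$, provided $K\ge(1+2R)u_0^{R+1}$. Summing over $x$ completes the proof.
\end{proof}

\section{Generating Function of the Degrees}\label{sec:gf}

\begin{proof}[Proof of Theorem \ref{thm:sft}]
The set $X_n$ is $2r$-local. Let $\deg^\circ x$ be the number of directions $i\in A(x)$ with $r<i\le n-r$, so that $0\le\deg x-\deg^\circ x\le2r$. Whether such an $i$ is a direction is determined by the factor of length $2r+1$ centered at $i$. Therefore, for $n>2r$,
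\[
g_n(z)\ :=\ \sum_{x\in X_n}z^{\deg^\circ x}\ =\ \mathbf 1^{\top}\bT(z)^{n-2r}\mathbf 1.
\]
For $z>0$ the Perron--Frobenius theorem shows that $\Psi(z)$ is a simple eigenvalue with positive left and right eigenvectors. Comparing $\mathbf 1$ with the right eigenvector, we see that for each fixed $z$ the ratio $g_n(z)/\Psi(z)^n$ lies between two positive constants. By simplicity $\Psi$ is differentiable. If $\mathbf l,\mathbf r$ are the eigenvectors at $z=1$, then $\Psi'(1)=\mathbf l^\top\bT'(1)\mathbf r/\mathbf l^\top\mathbf r>0$.

For $\varepsilon>0$ and $z>1$, the proportion of words with $\deg^\circ x\ge(\alpha+\varepsilon)n$ is at most
\[
\frac{g_n(z)}{g_n(1)z^{(\alpha+\varepsilon)n}}\ =\ O\left(\Big(\frac{\Psi(z)}{\Psi(1)z^{\alpha+\varepsilon}}\Big)^n\right).
\]
The base equals $1$ at $z=1$ and has derivative $-\varepsilon$ there. Taking $z$ slightly larger than $1$ shows that this proportion is exponentially small. Taking $z$ slightly smaller than $1$ does the same for the words with $\deg^\circ x\le(\alpha-\varepsilon)n$. Thus the average degree is asymptotic to $\alpha n$, and
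\begin{equation}\label{eq:sigma}
\Sigma_s(X_n)\ \sim\ |X_n|/(\alpha n)^s
\end{equation}
for each fixed $s$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
We first treat, more generally, the words with no $k$ consecutive ones, where $k\ge2$. The matrix $\bT(1)$ is irreducible, since any two allowed words can be joined through a zero, and the zero word contributes an entry $z$. Replacing a one by a zero is always allowed. Hence $X_n$ is connected, and its average degree is twice the average number of ones.

These words are the generalized Zeckendorf expansions for the recurrence $H_{n+1}=H_n+\dots+H_{n+1-k}$. By the generalized Lekkerkerker theorem, with the explicit constant given by Miller and Wang \cite[Section 4]{MW}, an expansion of length $n$ has on average $C_kn+O(1)$ summands, where
\[
C_k\ =\ \frac{\sum_{m=0}^{k-1}m\,y^m}{\sum_{m=0}^{k-1}(m+1)y^m}
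\]
and $y$ is the positive root of $y+\dots+y^k=1$. The number of expansions grows geometrically with the length, so allowing leading zeros changes this average by $O(1)$. Thus Theorem \ref{thm:sft} applies with $\alpha=2C_k$. For $k=2$ we have $y=1/\varphi$, and
\[
\frac1\alpha\ =\ \frac{\varphi^2+1}{2}\ =\ \frac{5+\sqrt5}{4}.
\]
This proves the theorem for $\Gamma_n$.

The Lucas cube is $2$-local and connected. It contains at least half the vertices of $\Gamma_n$, and the degrees of a vertex in the two graphs differ by at most $2$. The exponential concentration of the degrees therefore passes to $\Lambda_n$. So \eqref{eq:sigma} holds for $\Lambda_n$ with the same $\alpha$, and Theorem \ref{thm:main} finishes the proof.
\end{proof}

\section{Conclusion and Future Research}\label{sec:future}

For binary words under local constraints, the degree sequence determines the size of an optimal covering code of fixed radius to first order. Several questions are left open by our argument.

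\begin{enumerate}
\item What is the error term in Theorem \ref{thm:fib}? Our iteration gives only very slow convergence. Is the relative error $O(n^{-c})$ for some $c>0$?

\item Is the largest family of disjoint closed neighborhoods in $\Gamma_n$ also of size $(1+o(1))\frac{5+\sqrt5}{4}F_{n+2}/n$? In our codes a typical neighborhood shares only a vanishing proportion of its vertices with the others, which does not yield a packing.

\item How quickly may $R$ grow with $n$ before the sphere-covering bound in $\Gamma_n$ ceases to be asymptotically exact?

\item Does Theorem \ref{thm:main} hold over larger alphabets, for instance for proper colorings of a graph of bounded degree? The parities in Section \ref{sec:color} are specific to two letters.
\end{enumerate}

\appendix

\section{The Cubic Check}\label{app:chi}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Write $a_i=(u_i,j_i)$. An even number of the $j_i$ are zero, and $\sum_iu_i=0$.

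Suppose first that all the $j_i$ are equal. Then the $u_i$ are distinct, and the second term of \eqref{eq:chi} does not change. The first term changes by
\[
u_1^3+u_2^3+u_3^3+(u_1+u_2+u_3)^3=(u_1+u_2)(u_1+u_3)(u_2+u_3)\ne0.
\]

Otherwise we may assume that $j_1=j_2=0$ and $j_3=j_4=1$. Then $t:=u_1+u_2=u_3+u_4\ne0$. Put $s=\sum_uz_{(u,0)}u$. The change in $\chi$ is the sum of $v^3+(v+t)^3=v^2t+vt^2+t^3$ over $v=u_1,u_3,s$. This equals
\[
t^3(w^2+w+1),\qquad\text{where }w=(u_1+u_3+s)/t.
\]
As $\F$ has odd degree over $\F_2$, it contains no root of $w^2+w+1$.
\end{proof}

\section{Translates of Random Sets}\label{app:random}

\begin{lemma}\label{lem:random}
Fix $N$ and $r$. Let $\Omega,B_1,\dots,B_N\subseteq\Z_M$, and let $\pi_1,\dots,\pi_N$ be independent uniform permutations of $\Z_M$. With probability tending to $1$ as $M\to\infty$, uniformly in the sets, every list of at most $r$ distinct pairs $(t_j,w_j)\in\{1,\dots,N\}\times\Z_M$ satisfies
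\[
\Big|\Omega\setminus\bigcup_j\big(w_j+\pi_{t_j}(B_{t_j})\big)\Big|\ =\ |\Omega|\prod_j\Big(1-\frac{|B_{t_j}|}M\Big)+O(M^{2/3}).
\]
\end{lemma}

\begin{proof}
Fix a list and an element $s\in\Omega$. For each $t$, the points $s-w_j$ with $t_j=t$ are distinct. Their preimages under $\pi_t$ form a sample without replacement, whose law is within $O(1/M)$ in total variation of an independent uniform sample. So the expectation of the left side is the stated product plus $O(1)$.

Composing one permutation with a transposition changes the left side by at most $2r$. Expose the $NM$ values of the permutations one at a time. The associated martingale has increments at most $2r$, since two possible outcomes of one step can be coupled by a transposition. By the Azuma--Hoeffding inequality (see \cite{McD}), a deviation larger than $M^{2/3}$ has probability at most $2\exp(-M^{1/3}/(8Nr^2))$. There are only $O(M^r)$ lists.
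\end{proof}

\section{Notation}

\begin{center}
\begin{tabular}{lll}
$A(x)$, $\deg_Jx$ & directions at $x$, and their number in $J$ & Section 1\\
$\gamma_R$, $\gamma_R^c$ & covering and connected covering numbers & Section 1\\
$\Sigma_r(X)$ & $\sum_x(\deg x+1)^{-r}$ & Section 1\\
$\bT(z)$, $\Psi(z)$ & transfer matrix and its Perron eigenvalue & Section 1\\
$\cT$, $\cT_a$, $\cK$ & cells, blocks and classes & Section \ref{sec:label}\\
$\sigma$, $\kappa$, $\bar k$ & mark, class and partner class & Section \ref{sec:label}\\
$\tau(\xi,b)$ & cell leading to the partner class & \eqref{eq:tau}\\
$\bP(\lambda,\beta)$ & the inductive statement & Definition \ref{def:P}\\
$h_b$, $U_t$ & sum omitting block $b$, increments of $f_t$ & Section \ref{sec:color}\\
$\Omega$, $L(x)$ & deleted values, list of replacements & Section \ref{sec:color}
\end{tabular}
\end{center}

\end{document}
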